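\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kI}{\mathfrak{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Classes of extensions with given Herbrand function]{The number of isomorphism classes of extensions of a $p$-adic field with given Herbrand function or discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S15, 11S20, 11S31}
\keywords{local field, isomorphism class of extensions, discriminant, Herbrand function, principal units}

\begin{abstract}
We count the isomorphism classes of extensions of a $p$-adic field $K$ with given ramification index $e$, inertia degree $f$ and Herbrand function, and hence those with given discriminant. There is no hypothesis on $K$, $p$ or $e$. The answer is a sum of powers of the residue cardinality, whose exponents involve the ranks of explicit linear systems attached to the fields $K(\zeta_{p^i})$. In contrast with Monge's count for given $e$ and $f$, it is not determined by the ramification data of these fields.
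\end{abstract}

\maketitle

Let $K$ be a finite extension of $\Q_p$. The extensions of $K$ inside an algebraic closure were counted by degree and discriminant by Krasner and Serre \cite{Kr,Se}, and by ramification polygon by Sinclair \cite{Si}. These formulas weight each isomorphism class by its number of conjugates. The unweighted count for given $e$ and $f$ was found by Hou and Keating \cite{HK} when $p^2\nmid e$, and by Monge \cite{Mo1} in general.

Monge proposed to treat a prescribed discriminant by the same method, ``when possible''. The published counts of this kind that we know of concern small degrees, such as degree $p$ \cite{Am} and quartic extensions of $2$-adic fields \cite{Mon}. In other cases the classes can be listed by algorithms \cite{Mo2,PS}. The classes with a given $f$ and Herbrand function are the \emph{families} of \cite{Fam}.

We determine the cardinality of every family over every $K$ (Theorem~\ref{th1}), and deduce the count by discriminant (Theorem~\ref{th2}). Theorem~\ref{th3} shows that the ranks which appear cannot be replaced by ramification invariants.

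As in \cite{Mo1}, we count cyclic extensions of a varying field $F$. Once their breaks are prescribed, their number depends on the position of the roots of unity in the filtered group of principal units of $F$. This was discovered by Miki \cite{Mi} and developed by Pagano \cite{Pa}, who also found the distribution of this position over unramified extensions of $\Q_p(\zeta_p)$. We need the distribution over an arbitrary base, with the Herbrand function of $F$ fixed. The resulting equations are not linear. Our main step, Proposition~\ref{main}, uses their invariance under change of uniformizer to show that they have as many solutions as their linear parts.

\section{Preliminaries on towers and polygons}

We write $\phi$ for Euler's function, $U^i$ for the unit filtration, and $\Phi_{L/K}$ for the Herbrand function, which takes lower to upper numbering. We have $\Phi_{L/K}=\Phi_{F/K}\circ\Phi_{L/F}$ in any tower, Galois or not \cite[Appendice]{De}. A cyclic extension of degree $d$ is the class field of $\phi(d)$ characters, so \cite[Lemma 1]{Mo1} reads as follows.

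\begin{lemma}[Monge]\label{monge}
Let $\mathcal F$ be a set of isomorphism classes of extensions of $K$ of degree $N$. Then $N\,|\mathcal F|$ is the number of pairs $(F,\chi)$, with $F\subset\bar K$ finite over $K$ and $\chi$ a character of $F^\times$ of finite order, such that the class field of $\chi$ belongs to $\mathcal F$.
\end{lemma}

Let $E$ be a $p$-adic field with uniformizer $\varpi$ and residue field $k$ of order $Q$. Put $W=W(k)$, and let $[\,\cdot\,]$ be the coefficientwise Teichm\"uller lift. We consider totally ramified extensions $F/E$ of degree $n$. The letter $v$ denotes both the normalized valuation of $F$ and the order of a series in $t$. We put
\[
s=v_p(n),\qquad \ep=v(p),\qquad \ep^*=p\ep/(p-1).
\]

By Weierstrass preparation, a series $\tilde G\in t^nW[[t]]^\times$ defines such an extension together with a uniformizer, a \emph{pair} $(F,\pi)$, through $\tilde G(\pi)=\varpi$. Up to a unit of $\mathcal O_F[[X]]$, the series
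\[
B(X)=\tilde G(\pi(1+X))/\varpi-1
\]
is the ramification polynomial, whose zeros are the $\tau\pi/\pi-1$ for the $E$-embeddings $\tau$ of $F$. Let $\eta_a$ be the height of its Newton polygon at $p^a$. We call $\eta=(\eta_0,\dots,\eta_s)$ the \emph{polygon} of $F/E$. The different has exponent $n-1+\eta_0$, and $\Phi_{F/E}$ is
\[
\Phi_\eta(z)=\frac1n\min_a\,(\eta_a+p^az).
\]

The following description of the polygons is essentially that of \cite{He,PS}. Consider real numbers $\eta_0>\dots>\eta_s=0$ with $\eta_a\le\eta_{a+1}+\ep$, such that the broken line through the points $(p^a,\eta_a)$ is convex. Its \emph{vertices} are $0$, $s$ and the indices where the slope changes. Let $V$ be the set of vertices $a<s$ with $\eta_a<\eta_{a+1}+\ep$. We call $\eta$ \emph{admissible} if $\eta_a$ is an integer with $v_p(\eta_a)=a$ for all $a\in V$. If $\eta_a=\eta_{a+1}+\ep$, then $a+1$ is a vertex. As $p^s\mid\ep$, it follows that for admissible $\eta$ we have $p^{a+1}\mid\eta_a$ at the vertices outside $V$.

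Put $\eta_a=0$ for $s<a\le\infty$, and let $\cN$ be the additive monoid of the integers $l\ge0$ with $l\ge\eta_{v_p(l)}$. A series $G=ct^n\sum_{l\ge0}h_lt^l$ over $k$, with $c\ne0$ and $h_0=1$, has \emph{type} $\eta$ if $h_l=0$ for $l\notin\cN$ and $h_{\eta_a}\neq0$ for $a\in V$. Every $G$ has an admissible type, namely the lower convex hull of the points
\[
\Bigl(p^a,\ \min_{h_l\neq0}\bigl(l+\ep\max(v_p(n+l)-a,0)\bigr)\Bigr),\qquad 0\le a\le s .
\]

\begin{lemma}\label{type}
Let $G$ have admissible type $\eta$. Let $\tilde G=t^n\sum_{l\ge0}\gamma_lt^l$ be a lift of $G$ such that $v(\gamma_l)+l>\eta_{v_p(l)}$ whenever $p\mid\gamma_l$, for instance $\tilde G=[G]$. Then the pair $(F,\pi)$ defined by $\tilde G$ has polygon $\eta$. For $a\in V$, the coefficient $h_{\eta_a}$ depends only on $F/E$ and on $\pi U^1$.
\end{lemma}

\begin{proof}
Up to a common unit, the coefficient of $X^i$ in $B$ is $\sum_l\gamma_l\pi^l\binom{n+l}{i}$. Let $p^a\le i<p^{a+1}$ and $j=\min(v_p(l),s)$. The $l$-th term has valuation at least $\eta_j+\ep\max(j-a,0)\ge\eta_a$. If $i=p^a$ and $a$ is a vertex, exactly one term has valuation $\eta_a$. It is the term $l=\eta_j$, with $j$ the least element of $V\cup\{s\}$ which is at least $a$. This proves the first assertion.

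For $a\in V$, the coefficient of $X^{p^a}$ has leading term $(\eta_a/p^a)[h_{\eta_a}]\pi^{\eta_a}$. Up to a fixed sign and a principal unit, this coefficient is also $n/p^s$ times the product of the $p^s-p^a$ zeros of least positive valuation. Moving $\pi$ inside $\pi U^1$ multiplies these zeros by principal units.
\end{proof}

Every pair is defined by $[G]$ for a unique $G$, its \emph{expansion}. Two expansions first differ in degree $v((P_1-P_2)(\pi_1))$, where $P_1,P_2$ are the two Eisenstein polynomials and $P_1(\pi_1)=0$. So the uniform measure on expansions corresponds to the Haar measure on Eisenstein polynomials. By \cite{Se}, the class of $F$ has probability $Q^{-\eta_0}/|\mathrm{Aut}(F/E)|$. Hence, for any property $\mathcal P$ of isomorphism classes,
\begin{equation}\label{serre}
\#\{F\subset\bar E\text{ with polygon $\eta$ and }\mathcal P\}
=nQ^{\eta_0}\,\mathrm{Prob}(\text{type $\eta$ and }\mathcal P).
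\end{equation}

\section{On the number of characters with given breaks}

Let $F$ be any $p$-adic field, with $Q$, $\ep$, $\ep^*$ as above, and put $\rho(i)=\min(pi,i+\ep)$. A \emph{break sequence} is a sequence $b=(b_0,b_1,\dots)$ of nonnegative integers with $\rho(b_{j+1})\le b_j$ for all $j$. Its \emph{length} is the number of nonzero terms. For a character $\chi$ of $U^1$, let $b_j(\chi)\ge0$ be minimal with $\chi^{p^j}$ trivial on $U^{b_j(\chi)+1}$. This is a break sequence, because $(U^i)^p\subset U^{\rho(i)}$. The characters with $b(\chi)\le b$ termwise are those trivial on
\[
M_F(b)=\prod_{j\ge0}(U^{b_j+1})^{p^j}.
\]
For a break sequence $b$ we put
\begin{gather*}
\kappa(b)=\sum_j\#\{i:\ 1\le i\le b_j,\ i<\ep^*,\ p\nmid i\},\\
\beta(b)=\#\{j:\ b_j\ge\ep^*\},\qquad b'=(b_{\beta(b)},b_{\beta(b)+1},\dots).
\end{gather*}
The next lemma is a counting form of the results of Miki and Pagano, and its proof uses the presentation of $U^1$ studied in \cite{Pa}.

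\begin{lemma}\label{index}
For every break sequence $b$ we have
\[
(U^1:M_F(b))=Q^{\kappa(b)}\,\bigl|\mu_{p^{\beta(b)}}(F)\cap M_F(b')\bigr| .
\]
\end{lemma}

\begin{proof}
We use the standard generators of $U^1$ \cite[Ch.~I, \S6]{FV}. There are $\log_pQ$ of each level $i<\ep^*$ prime to $p$, and one more of level $\ep^*$ if $\zeta_p\in F$. The $\Z_p$-module $U^c$ is generated by the $p^m$-th powers of the generators of level $i$, for all $i,m$ with $\rho^m(i)\ge c$.

Let $\Lambda$ be the free $\Z_p$-module on these generators. Then $M_F(b)$ is the image of the lattice $\Lambda(b)$ obtained by multiplying each generator of level $i$ by $p^{\#\{j:\,b_j\ge i\}}$. If $\zeta_p\notin F$, then $\Lambda=U^1$ and the formula follows.

Otherwise put $\beta=\beta(b)$. The lattice $\Lambda(b)=p^\beta\Lambda(b')$ has index $Q^{\kappa(b)}p^\beta$. The preimage of $\mu_{p^\infty}(F)$ is a saturated line $\Z_pz$, and the kernel of $\Lambda\to U^1$ is $p^\xi\Z_pz$ for some $\xi$. This kernel is generated by $p$ times any lift of $\zeta_p\in U^{\ep/(p-1)}$. Since $b'_0<\ep^*$, it lies in $\Lambda(b')$. Therefore $\Lambda(b')\cap\Z_pz=p^{\xi-\nu}\Z_pz$, where $p^\nu=|\mu_{p^\infty}(F)\cap M_F(b')|$. So the kernel has an image of order $p^{\max(\beta-\nu,0)}$ in $\Lambda/\Lambda(b)$, and the index is $Q^{\kappa(b)}p^{\min(\beta,\nu)}$.
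\end{proof}

Let $b$ have length $r$. For $\delta\in\{0,1\}^r$, let $b^\delta$ be the largest break sequence which is at most $b-\delta$ termwise. By inclusion and exclusion, the number of characters of $U^1$ with $b(\chi)=b$ is
\begin{equation}\label{exact}
\sum_{\delta}(-1)^{|\delta|}\,(U^1:M_F(b^\delta)).
\end{equation}

Let $\chi$ be a character of $F^\times$ of finite order, with breaks $b$ on $U^1$ and with order $h$ on $\mu_{Q-1}$. By class field theory its class field has ramification index $hp^r$. Its Herbrand function $\Phi_{h,b}$ is the inverse of
\[
z\longmapsto h\int_0^zp^{\#\{j<r:\ b_j<w\}}\,dw,
\]
and its different has exponent
\[
d(h,b)=hp^r-1+h\sum_{j<r}\phi(p^{r-j})\,b_j .
\]

\section{Units as power series in characteristic $p$}

We return to the pairs $(F,\pi)$ over $E$, and assume in this section that $\zeta_p\in E$. Then $\ep^*$ is an integer. We will often use the inequalities $2\ep\ge\ep^*$ and $\ep+2\ep/p\ge\ep^*$.

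Write each $f\in k((t))$ as
\[
f=f^\circ+(Cf)^p,
\]
where $f^\circ$ contains the terms whose exponent is prime to $p$. Then $(y^pf)^\circ=y^pf^\circ$ and $C(y^pf)=y\,Cf$. We use the same notation in other variables.

Let $\sigma$ be the Frobenius of $W[[t]]$ with $\sigma t=t^p$. For $\tilde f\in t^\Z W[[t]]^\times$ with reduction $f$, put
\[
D\tilde f=\frac1p\Bigl(\frac{\tilde f^{\,p}}{\sigma\tilde f}-1\Bigr)\bmod p\ \in k[[t]].
\]
This homomorphism is familiar from explicit reciprocity laws. We have $D(1+p\tilde c)=-c^p$, and $D(1+\tilde h)\equiv h\bmod t^{2l}$ for $\tilde h\in t^lW[[t]]$, $l\ge1$. So $f$ has a lift $Sf$, unique modulo $p^2$, with $CD(Sf)=0$, and
\begin{equation}\label{lift}
\tilde f\equiv Sf\cdot(1-p\,CD\tilde f)\pmod{p^2}.
\end{equation}
The map $\Delta f=D(Sf)=(D\tilde f)^\circ$ is a homomorphism which kills $t$ and the $p$-th powers.

By \eqref{lift}, the homomorphism $f\mapsto(Sf)(\pi)$ takes $1+ct^l+\cdots$ to $1+[c]\pi^l$ modulo $\pi^{l+1}$ if $l<\ep^*$, and into $U^{\ep^*}$ if $l\ge\ep^*$. It thus induces an isomorphism of filtered groups
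\[
k((t))^\times/(1+t^{\ep^*}k[[t]])\ \cong\ F^\times/U^{\ep^*}.
\]
We write $\sim$ for equality in the group on the left. A series corresponding to an element of $F^\times$ is a \emph{shadow} of that element. From now on $g$ denotes a shadow of $\varpi$.

Fix $\tilde P\in x^{\ep/n}W[[x]]^\times$ with $\tilde P(\varpi)=p$, and let $P$ be its reduction. Fix also $m_0$ with $p^{m_0}>\ep^*$.

\begin{lemma}\label{shadow}
A shadow of $\tilde f(\pi)$ is $f\cdot\bigl(1+\sum_{m=1}^{m_0}(-P(g)\,C)^mD\tilde f\bigr)$.
\end{lemma}

\begin{proof}
For $\tilde c\in W[[t]]$, the unit $1+p\tilde c(\pi)$ agrees modulo $U^{\ep^*}$ with the value at $\pi$ of $1+\tilde P(Sg)\tilde c$. The image of this series under $D$ is $P(g)c$ modulo $t^{2\ep}$. By \eqref{lift},
\[
1+p\tilde c(\pi)\equiv S(1+P(g)c)(\pi)\cdot\bigl(1-p\,[C(P(g)c)](\pi)\bigr)\pmod{U^{\ep^*}}.
\]
Apply \eqref{lift} to $\tilde f$ and iterate this congruence, starting from $c=-CD\tilde f$. The $m$-th term obtained has order at least $\ep^*(1-p^{-m})\ge\ep$. So products of two terms, and terms with $m>m_0$, vanish modulo $t^{\ep^*}$.
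\end{proof}

Let $u$ be a principal unit of $E$. Choose $\tilde u\in1+xW[[x]]$ with $\tilde u(\varpi)=u$, and let $\bar u$ be its reduction. For $m\ge1$ and $j\in\Z$, define elements of $k[[x]]$ by
\begin{equation}\label{uj}
w_0=\bar u,\qquad w_m=\bar u^{\,p^m}(-P)^{p+\dots+p^m}D\tilde u,\qquad
u_j=\sum_{m=\max(0,-j)}^{m_0}(C^{j+m}w_m)^\circ .
\end{equation}
For $j\ge0$ consider the finite sum
\[
Z_j(g)=\sum_{a\ge0}\bigl(C^a(u_{j-a}(g))\bigr)^\circ .
\]

\begin{lemma}\label{crit}
Let $b$ be a break sequence with $b_0<\ep^*$. Then $u\in M_F(b)$ if and only if $v(Z_j(g))>b_j$ for all $j$.

Suppose that lowering $b_j$ by one gives a break sequence $b^-$ with $u\in M_F(b^-)$. Then the coefficient of $t^{b_j}$ in $Z_j(g)$ depends only on $F/E$ and $\pi U^1$.
\end{lemma}

\begin{proof}
Put $\theta=x\,d/dx$. Taylor's formula gives
\[
D(\tilde u(Sg))=(D\tilde u)(g)+(\theta\bar u/\bar u)(g)^p\,\Delta g,
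\]
and $C$ kills the last term. By Lemma~\ref{shadow}, $f=\sum_{m=0}^{m_0}C^m(w_m(g))$ is a shadow of $u$. Up to a constant we have $w_m=\sum_i((C^iw_m)^\circ)^{p^i}$, and substituting this gives $(C^jf)^\circ=Z_j(g)$.

Since $pb_{j+1}\le b_j$, the integers $p^ji$ with $p\nmid i$ and $i>b_j$ form, with $0$, an additive monoid. By successive approximation, the series in $1+tk[[t]]$ supported on this monoid form the group $\prod_j(1+t^{b_j+1}k[[t]])^{p^j}$. These are the shadows of the elements of $M_F(b)$, which proves the first assertion.

For the second we may assume $p\nmid b_j$. Write $u=u'u''$ with $u'\in M_F(b)$ and $u''\in U^l$, where $l=p^jb_j$. For every choice of $\pi$, the coefficient of $t^l$ in a shadow of $u$ is the residue of $(u''-1)/\pi^l$.
\end{proof}

Next we express the polygon in terms of $g$. For $0\le a\le s$ put
\[
y_a=C^ag,\qquad r_a=\Delta y_a\in k[[t]]^\circ .
\]
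For $a<s$ we have
\begin{equation}\label{peel}
y_a=y_{a+1}^p(1+\hat r_a),\qquad \hat r_a\in k[[t]]^\circ,\qquad r_a\equiv\hat r_a\bmod t^{2v(\hat r_a)} .
\end{equation}
The map $\hat r_a\mapsto r_a=\Delta(1+\hat r_a)$ is an isometry of $k[[t]]^\circ$. So if $y_a$ is uniformly random, then $r_a$ and $y_{a+1}$ are independent and uniform. For $a<s$ put
\[
R_a=r_a+P\bigl(y_{a+1}^{p^{a+1}}\bigr)^{1/p^a}\,r_{a+1}\ \in k[[t]]^\circ .
\]

Fix an admissible $\eta$. Put $\eta_a^*=\min(\eta_a,\ep^*)$ and $V^*=\{a\in V:\eta_a<\ep^*\}$. Let $\cG_\eta$ be the set of $g\in t^nk[[t]]^\times$ such that
\begin{equation}\label{amb}
v(R_a)\ge\eta_a^*/p^a\qquad(0\le a<s),
\end{equation}
with equality for $a\in V^*$. It is a union of classes for $\sim$.

The line through $(p^a,\eta_a)$ and $(p^{a+1},\eta_{a+1})$ meets the vertical axis at
\[
I_a=(p\eta_a-\eta_{a+1})/(p-1)\le2\eta_a .
\]
The $I_a$ are nonincreasing. Let $A$ be the number of $a<s$ with $I_a\ge\ep^*$. Then
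\begin{equation}\label{split}
\eta_a\ge\ep\quad(a<A),\qquad\eta_a<\ep+\eta_{a+1}/p\quad(A\le a<s).
\end{equation}
Put $\ell_a=\lceil\min(I_a,\ep^*)/p^a\rceil$ for $a<s$, and $\ell_s=1$. By descending induction, \eqref{amb} and \eqref{split} give $v(r_a)\ge\eta_a/p^a$ for $a\ge A$, and $v(r_a)\ge\ep/p^a$ for $a<A$. Hence
\begin{equation}\label{half}
2v(\hat r_a)\ge\ell_a\quad\text{whenever \eqref{amb} holds for the indices }a,\dots,s-1 .
\end{equation}

\begin{lemma}\label{unif}
For a random pair with polygon $\eta$, the class of $g$ is uniformly distributed on $\cG_\eta/{\sim}$. For $a\in V^*$, the leading coefficient of $R_a$ depends only on $F/E$ and $\pi U^1$.
\end{lemma}

\begin{proof}
Let $G$ have type $\eta$, and put $y=C^AG$. Then $G=y^{p^A}(1+z)$, where $z=\sum_{a<A}z_a^{p^a}$ with $z_a\in k[[t]]^\circ$. The series $z$ is supported on $\cN$, and $v(z)\ge\ep$. Consider the lift
\[
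\tilde G=\sigma^A\bigl([y]\,(1+p\,[CD[y]])\bigr)\cdot(1+[z]).
\]
The series $(D[y])^{p^A}=D(\sigma^A[y])$ is supported on $\cN$. So each exponent of $\sigma^A[CD[y]]$ is $l/p$, with $l\in\cN$ and $v_p(l)=a+1>A$. By \eqref{split} we have $\ep+l/p>\eta_a$. Thus Lemma~\ref{type} applies, and $\tilde G$ defines a pair with polygon $\eta$.

We compute $g$ for this pair by Lemma~\ref{shadow}. Modulo $t^{2\ep}$ we have $D\tilde G\equiv(\Delta y)^{p^A}+z$ and $P(g)\equiv P_A$, where $P_A=P(y^{p^A})$ is a $p^A$-th power. Hence
\[
g\sim y^{p^A}\bigl(1+H-(\Delta y)^{p^A}\bigr),\qquad
H=\sum_{m\ge0}(-P_AC)^m\bigl((\Delta y)^{p^A}+z\bigr).
\]
The exponents of $H-(\Delta y)^{p^A}$ are at least $\ep$ and are not divisible by $p^A$. So we may take $y_A=y$, and $H\equiv\sum_{a\le A}r_a^{p^a}\bmod t^{\ep^*}$. The identity $H+P_A\,CH=(\Delta y)^{p^A}+z$ now gives
\[
R_a\equiv z_a\bmod t^{\ep^*/p^a}\qquad(a<A).
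\]
For $a\ge A$ we have $y_a=C^aG$, so $v(r_a)\ge\eta_a/p^a$, and $v(R_a-r_a)>\eta_a/p^a$ by \eqref{split}. Therefore $g\in\cG_\eta$, and $R_a$ has leading coefficient $h_{\eta_a}^{1/p^a}$ for $a\in V^*$. These formulas also recover the class of $G$ from that of $g$.

The series of type $\eta$ meet as many classes as $\cG_\eta$ contains, because the $R_a$ are free coordinates. So every class in $\cG_\eta$ comes from a pair with polygon $\eta$. By Lemma~\ref{shadow}, the class of $g$ for any pair is a function of the class of its expansion $G$, since $P(g)\equiv P(G)\bmod t^{2\ep}$. By counting, this function maps the classes of type $\eta$ bijectively onto $\cG_\eta/{\sim}$. This proves the first assertion. It also shows that the expansion of any pair with polygon $\eta$ is equivalent to that of a pair constructed above. The second assertion then follows from Lemma~\ref{type}.
\end{proof}

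All these constructions commute with unramified extension of $E$. Given a pair $(F,\pi)$ with polygon $\eta$, let its \emph{orbit} $\Omega\subset\bar k((t))$ be the union of the classes of the shadows of $\varpi$, taken with respect to all uniformizers in $\pi U^1$ of all unramified extensions of $F$. The next lemma rests on the reduction process of \cite{Mo2}.

\begin{lemma}\label{orbit}
If $g\in\Omega$, $0\le a\le s$ and $h\in t^{\ell_a}\bar k[[t]]$, then $(1+h)\,C^ag\in C^a\Omega$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be an integer with $l=n\Phi_\eta(m)<\ep^*$. Replacing $\pi$ by $\pi(1+[\xi]\pi^m)$ multiplies $g$ by $1-B_m(\xi)t^l+\cdots$, where $B_m$ is the reduction of $\pi^{-l}B(\pi^mX)$. This is a nonconstant polynomial. So the coefficient of $t^{n+l}$ in $g$ can be given any value in $\bar k$ without changing the earlier ones.

Now let $l$ be a positive multiple of $p^a$, with $l\ge I_a$ if $a<s$. The solution of $n\Phi_\eta(m)=l$ is $m=(l-\eta_{a'})/p^{a'}$ for some vertex $a'\le a$, and is therefore an integer. We adjust the coefficients for these $l<\ep^*$ in increasing order. Those with $l\ge\ep^*$ are arbitrary.
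\end{proof}

\section{Reduction to linear systems}

Let $\eta$ be admissible, and let $b$ be a break sequence with $b_0<\ep^*$. Substitute $x=t^n$ in $P$, $u_j$ and $\theta u_j$, where $\theta=x\,d/dx$. For unknowns $r_0,\dots,r_{s-1}\in k[[t]]^\circ$, with $r_s=0$, put
\[
R_a^\lin=r_a+P^{1/p^a}r_{a+1},\qquad
Z_j^\lin=u_{j-s}^{1/p^s}+\sum_{a<s}(\theta u_{j-a})^{1/p^a}\,r_a .
\]
For $J\subset V$ consider the conditions
\begin{equation}\label{system}
\begin{gathered}
v(R_a^\lin)\ge\eta_a/p^a\quad(a<s),\qquad v(R_a^\lin)>\eta_a/p^a\quad(a\in J),\\
v(Z_j^\lin)>b_j\quad(j\ge0).
\end{gathered}
\end{equation}
They form a finite system of affine-linear equations over $k$ in the coefficients of the $r_a$. Let $\rk_J(E,u,n,\eta,b)$ be its rank, taken to be $+\infty$ if the system has no solution. It does not change under unramified extension of $E$.

\begin{prop}\label{main}
Suppose that $\zeta_p\in E$, or that $\tilde u=1$. The number of totally ramified extensions $F\subset\bar E$ of degree $n$ with polygon $\eta$ and $u\in M_F(b)$ is
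\[
n\sum_{J\subset V}(-1)^{|J|}\,Q^{\eta_0-\rk_J(E,u,n,\eta,b)}.
\]
\end{prop}

\begin{proof}
For uniformly random $r_a$, the coefficients of the $R_a^\lin$ are independent and uniform. The coefficient of $t^i$ in $R_a^\lin$ plays the role that $h_{p^ai}$ has in the definition of type. If $\tilde u=1$, all $u_j$ vanish and the result is \eqref{serre}. So assume $\zeta_p\in E$.

Since $v(w_m)\ge(p^m-1)\ep^*$, we have $v(u_j)\ge(p^{-j}-1)\ep^*$. Hence the conditions on the $Z_j^\lin$ involve only the $R_a^\lin$ modulo $t^{\ep^*/p^a}$. The conditions on the higher coefficients of the $R_a^\lin$ contribute the same factor as those on the $h_l$ with $l\ge\ep^*$. By \eqref{serre} and Lemmas~\ref{crit} and~\ref{unif}, it is enough to prove that, for uniformly random $g$ with a given leading term $ct^n$,
\begin{equation}\label{goal}
\mathrm{Prob}\bigl(g\in\cG_\eta,\ v(Z_j(g))>b_j\text{ for all }j\bigr)
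\end{equation}
is unchanged when $R_a$ and $Z_j$ are replaced by $R_a^\lin$ and $Z_j^\lin$. In the latter we may substitute $x=ct^n$, because rescaling $t$ over $\bar k$ preserves rank and solvability.

\emph{Step 1: choice of an orbit.}
Join $0$ to $b$ by a chain of break sequences, raising one term by one at each step. Both probabilities are nonincreasing along the chain. It thus suffices to compare them up to the first sequence for which \eqref{goal} vanishes. So we may assume that there is a pair with polygon $\eta$, leading coefficient $c$ and $u\in M_F(b^-)$, where $b^-$ precedes $b$ in the chain (or $b^-=b=0$). Let $\Omega$ be its orbit.

Call a condition $v(Z)>N$ \emph{steady} if $Z\equiv zt^N\bmod t^{N+1}$ on all of $\Omega$, for a constant $z$. The conditions $v(Z_j)>b_j$ are steady by Lemma~\ref{crit}. By inclusion and exclusion we may replace $g\in\cG_\eta$ by the inequalities \eqref{amb}, made strict for $a$ in a fixed subset of $V^*$. Write these as
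\begin{equation}\label{Ra}
v(R_a)>N_a,\qquad N_a\in\Z_{\ge0}.
\end{equation}
They are steady by Lemma~\ref{unif}.

\emph{Step 2: a class of equations.}
Let $k_a=k((x^{1/p^a}))$, valued by $v(x)=n$. In $k_a$ the operations $\circ$ and $\theta$ refer to the variable $x^{1/p^a}$. Let $\iota_a$ be the substitution $x^{1/p^a}\mapsto y_a$, which preserves valuations. A \emph{form of level $a$} is a finite expression
\[
Z(y_a)=\sum_{j\ge0}\bigl(C^j\iota_aT_j\bigr)^\circ+\iota_a(T_*)\,r_a,
\qquad T_j\in k_a^\circ,\quad T_*\in k_a^p .
\]
The forms of level $a$ are a vector space over $k_a^p$: multiplication by $\iota_a(\mu)$ replaces $T_j$ by $\mu^{p^j}T_j$ and $T_*$ by $\mu T_*$. The $Z_j$ are forms of level $0$, and $R_a-r_a$ is a form of level $a+1$.

Put $\gamma_0=\theta T_0+T_*$, and $\gamma_j=\theta T_j$ for $j>0$. Since $\theta T_0$ and $T_*$ have no common exponent, $v(\gamma_0)=\min(v(T_0),v(T_*))$. Also $v(\gamma_j)=v(T_j)$ for $j>0$. For $a<s$, let $Z'$ be the form of level $a+1$ with $T_j'=T_{j+1}^{1/p}$ and $T_*'=0$. With $x=ct^n$, define recursively
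\[
Z^\lin=\gamma_0r_a+(Z')^\lin\quad(a<s),\qquad Z^\lin=T_0\quad(a=s).
\]
This operation is $k_a^p$-linear, and it agrees with the earlier notation.

\emph{Step 3: the nonlinear terms are small.}
Let $Z$ be a form of level $a<s$, and let $v(Z)>N$ be steady. We claim that
\begin{equation}\label{small}
p^ji<v(\gamma_j)+\ell_a\qquad\text{for all $j$ and all integers $i\le N$ prime to $p$.}
\end{equation}
If this fails for some $i$, put $l=\max_j(p^ji-v(\gamma_j))\ge\ell_a$. Take $y\in C^a\Omega$. For every $\xi\in\bar k$, Lemma~\ref{orbit} and steadiness give
\[
Z(y(1+\xi t^l))-Z(y)\equiv0\bmod t^{N+1}.
\]
By Taylor's formula, the coefficient of $t^i$ on the left is $\sum(c_j\xi)^{1/p^j}$. Here $j$ runs over the indices attaining the maximum, and $c_j\ne0$ is the leading coefficient of $\iota_a\gamma_j$. This sum cannot vanish for all $\xi$, which proves \eqref{small}.

By \eqref{peel}, for $T\in k_a$ we have
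\[
\iota_aT=\iota_{a+1}T+\iota_{a+1}(\theta T)\,r_a+O\bigl(t^{v(T)+2v(\hat r_a)}\bigr).
\]
Both $\iota_{a+1}T$ and $\iota_{a+1}(\theta T)$ are $p$-th powers. Substitute this in $Z$. By \eqref{half} and \eqref{small}, the error terms contribute nothing in degrees at most $N$. Hence
\begin{equation}\label{linear}
Z(y_a)\equiv\iota_{a+1}(\gamma_0)\,r_a+Z'(y_{a+1})\pmod{t^{N+1}}
\end{equation}
for \emph{every} $y_a$ satisfying \eqref{amb} for the indices $a,\dots,s-1$, whether or not it comes from $\Omega$.

\emph{Step 4: elimination.}
Consider finitely many steady conditions on forms of level $a$, together with \eqref{Ra} for the indices $a,\dots,s-1$. We prove by descending induction on $a$ that they hold with the same probability as their linearizations. The case $a=0$ is what we need.

For $a=s$, Lemma~\ref{orbit} shows that $C^s\Omega$ contains every series with leading term $c^{1/p^s}t^{n/p^s}$. So a steady condition holds for all $y_s$ or for none. It can be tested at that monomial, where $Z=Z^\lin$.

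Let $a<s$. By \eqref{linear}, we may rewrite the given conditions and the one on $R_a$ as
\[
v\bigl(\iota_{a+1}(\lambda_\nu)\,r_a+Y_\nu\bigr)>n_\nu,
\]
where $\lambda_\nu\in k_a$ and $Y_\nu$ is a form of level $a+1$. They remain steady, and the condition on $R_a$ has $\lambda_\nu=1$. Number them so that $n_\nu-v(\lambda_\nu)$ takes its largest value $N$ at $\nu=0$. The system is then equivalent to the condition for $\nu=0$ together with
\begin{equation}\label{reduced}
v\bigl(Y_\nu-\iota_{a+1}(\lambda_\nu/\lambda_0)\,Y_0\bigr)>n_\nu\qquad(\nu\ne0).
\end{equation}
As $k_a=k_{a+1}^p$, these are conditions on forms of level $a+1$. They are steady, because $v(\lambda_\nu/\lambda_0)\ge n_\nu-n_0$ and the leading coefficient of $\iota_{a+1}(\lambda_\nu/\lambda_0)$ is constant on $\Omega$.

Fix $y_{a+1}$ satisfying \eqref{reduced}, and \eqref{Ra} for the indices above $a$. Since $\iota_{a+1}\lambda_0$ is a $p$-th power, the condition for $\nu=0$ confines $r_a$ to a coset of $(t^{N+1}k[[t]])^\circ$ in $k((t))^\circ$. Every element of this coset satisfies the condition on $R_a$, and so lies in $k[[t]]^\circ$. The coset therefore has probability $Q^{\lfloor N/p\rfloor-N}$.

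The same elimination in the linearized system gives the same factor, and leaves the linearizations of \eqref{reduced}. This completes the induction.
\end{proof}

\section{The formula for the number of isomorphism classes}

Let $K$ have residue field of order $q$. For $i\ge0$ put $K_i=K(\zeta_{p^i})$. Let $e^{(i)}$, $f^{(i)}$, $\Phi^{(i)}$ and $d^{(i)}$ be the ramification index, inertia degree, Herbrand function and different exponent of $K_i/K$.

A \emph{datum} for $(e,f)$ consists of:
\begin{itemize}
\item an integer $i\ge0$ and factorizations $e=e^{(i)}e'e''$ and $f=f^{(i)}f'f''$, where $e''=p^rh$ and $h$ divides $Q-1$, with $Q=q^{f^{(i)}f'}$;
\item an admissible polygon $\eta$ for extensions of $K_i$ of degree $e'$;
\item a break sequence $b$ of length $r$ with $\beta(b)\ge i$.
\end{itemize}
Here admissibility, $V$, break sequences, $\beta$ and $\kappa$ all refer to $\ep=e'\,e(K_i/\Q_p)$. The \emph{weight} of the datum is
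\begin{equation}\label{weight}
\frac{\phi(h)\phi(f'')\phi(p^i)}{e^{(i)}}
\sum_{\substack{\delta\in\{0,1\}^r\\ \beta(b^\delta)\ge i}}\ \sum_{J\subset V}
(-1)^{|\delta|+|J|}\,
Q^{\,\eta_0+\kappa(b^\delta)-\rk_J(K_i,\,\zeta_{p^i},\,e',\,\eta,\,(b^\delta)')},
\end{equation}
where $\rk_J$ is the rank of \eqref{system}, and we take $\tilde u=1$ for $i=0$.

\begin{theo}\label{th1}
Let $K$ be any finite extension of $\Q_p$. The number of isomorphism classes of extensions of $K$ with ramification index $e$, inertia degree $f$ and Herbrand function $\Phi$ is
\[
\kI(K,e,f,\Phi)=\frac1f\sum\ \text{\rm weight},
\]
where the weight is given by \eqref{weight}, and the sum runs over the finitely many data for $(e,f)$ with
\[
\Phi^{(i)}\circ\Phi_\eta\circ\Phi_{h,b}=\Phi .
\]
\end{theo}

\begin{proof}
We count the pairs $(F,\chi)$ of Lemma~\ref{monge}, with $N=ef$. Fix $F$, with residue field of order $Q$. Suppose that the class field of $\chi$ has ramification index $e''=p^rh$ and inertia degree $f''$ over $F$, and breaks $b$.

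Then $h\mid Q-1$, and there are $\phi(h)$ choices for $\chi$ on $\mu_{Q-1}$. Its value at a uniformizer must have $e''$-th power of order $f''$, which leaves $e''\phi(f'')$ choices. By \eqref{exact} and Lemma~\ref{index}, the number of choices on $U^1$ is
\[
\sum_\delta(-1)^{|\delta|}Q^{\kappa(b^\delta)}
\sum_{\substack{0\le i\le\beta(b^\delta)\\ \zeta_{p^i}\in M_F((b^\delta)')}}\phi(p^i).
\]

Now fix $i$ and $\delta$, and sum over $F$. Only fields containing $K_i$ contribute. Such a field is totally ramified, of some degree $e'$ and polygon $\eta$, over the unramified extension $E$ of $K_i$ of some degree $f'$. The class field has Herbrand function $\Phi^{(i)}\circ\Phi_\eta\circ\Phi_{h,b}$ over $K$. Proposition~\ref{main} counts the fields $F$ with these invariants and $\zeta_{p^i}\in M_F((b^\delta)')$. The formula follows, since $e'e''/(ef)=1/(e^{(i)}f)$.
\end{proof}

Summing over $\Phi$ and using the transitivity of the different, we obtain the count by discriminant.

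\begin{theo}\label{th2}
The number of isomorphism classes of extensions of $K$ with ramification index $e$, inertia degree $f$ and discriminant of valuation $c$ is $1/f$ times the sum of the weights \eqref{weight}, taken over the data for $(e,f)$ with
\[
e'e''d^{(i)}+e''(e'-1+\eta_0)+d(h,b)=c/f .
\]
\end{theo}

\begin{remark}
Replace $K$ by its unramified extension of degree $m$. The ranks do not change, while $f^{(i)}$ and the condition $h\mid Q-1$ are periodic in $m$. So both counts are polynomials in $q^m$ on each residue class of $m$ modulo a suitable integer.
\end{remark}

\begin{remark}
Take $K=\Q_2$, $e=8$, $f=1$ and $c=31$, so that the upper breaks are $2,3,4$. For $u=-1$ we may take $\tilde P=x$ and $\tilde u=1-x$. Then $u_0=x+O(x^3)$ and $u_{-1}=x^3+O(x^5)$. For instance, for $e'=2$ the condition $v(Z_0^\lin)>3$ reads $t^3+t^2r_0\equiv0\bmod t^4$. The data with $e''=1,2,4,8$ contribute $128$, $128$, $32$ and $8$. The total is $296$, in agreement with \cite{JR}.
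\end{remark}

Monge's count depends only on the ramification indices and inertia degrees of $K/\Q_p$ and of the $K_i/K$. The analogous statement is false here, even if the Herbrand functions are added to these invariants.

\begin{theo}\label{th3}
There are two $3$-adic fields $K^+$ and $K^-$ such that, for every $i\ge0$, the fields $K^\pm(\zeta_{3^i})$ are totally ramified over $\Q_3$ with the same degree and Herbrand function, while for a suitable $\Phi$
\[
\kI(K^+,3^5,1,\Phi)-\kI(K^-,3^5,1,\Phi)=2\cdot3^{572}.
\]
\end{theo}

\begin{proof}
Define $K^\pm$, totally ramified of degree $63$ over $\Q_3(\zeta_3)$ with uniformizer $\varpi$, by
\[
\zeta_3=\tilde u(\varpi),\qquad \tilde u=1+x^{63}+x^{66}\pm x^{67}.
\]
Both extensions have polygon $(4,3,0)$, so their only positive upper break is $1/14$. The upper breaks of $\Q_3(\zeta_{3^i})/\Q_3(\zeta_3)$ are at least $2$. Hence the composita are totally ramified, and their breaks are the union of the two sets, with the same multiplicities for both signs.

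Take $e'=3$ and $\eta=(1,0)$, so that $\ep=378$ and $\ep^*=567$. Put $b=(579,201,67,22)$ and $\Phi=\Phi_\eta\circ\Phi_{1,b}$. The lower breaks of $\Phi$ are
\[
1/2,\quad22,\quad157,\quad1363,\quad11569 .
\]
In any tower $L/F/K^\pm$ counted by Lemma~\ref{monge}, the lower breaks of $L/F$ are integers from this list. So $r\le4$, and $r=4$ forces the given $\eta$ and $b$. For $r=1,2,3$, the largest upper break of $L/F$ is at most $11569$, $4765$, $1693$ respectively, while $\ep^*=15309$, $5103$, $1701$. Thus only $i=0$ occurs for $r\le3$. The terms with $i=0$ are the same for both fields.

There remains the given datum with $i=1$. The series $w_m$ with $m\ge1$ do not affect \eqref{system}, since $201<\ep$. So we may take $u_0=\pm x^{67}$, $u_1=x^{22}$, $u_2=x^7$ and all other $u_j=0$. This gives
\[
Z_0^\lin=\pm t^{201}r_0,\qquad Z_1^\lin=t^{66}(r_0\pm t),\qquad Z_2^\lin=t^{21}(r_0+t).
\]
If $\delta\ne0$, at most one of the last two expressions imposes an equation, and the ranks do not depend on the sign. If $\delta=0$, both do. The system is then solvable only for the sign $+$ and $J=\emptyset$, and there it has rank $1$. As $\kappa(b)=378+134+45+15=572$, the difference is $\phi(3)\cdot3^{1+572-1}$.
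\end{proof}

\end{document}
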